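# The Gutzwiller trace formula as a Taylor expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the semiclassical Gutzwiller trace formula, to all orders in $\hbar$ and under the hypotheses of Combescure, Ralston and Robert. No parametrix is constructed, and the stationary phase theorem is not invoked. In a frame moving along a classical trajectory, the exact wave packet is a smooth function of $\sqrt\hbar$. After a rescaling, each periodic orbit contributes $e^{iS/\hbar}$ times a smooth even function of $\sqrt\hbar$. The trace formula is the Taylor expansion of these functions.

## 1. Introduction

### 1.1 The theorem

Write $z=(q,p)\in\mathbb R^{2n}$, $\sigma(z,z')=p\cdot q'-p'\cdot q$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. Let $H$ be smooth and real, with Hamilton field $X=(\partial_pH,-\partial_qH)$, so that $dH(w)=\sigma(w,X)$. Let $z_t$ be the trajectory starting at $z$, and put $F_t=\partial z_t/\partial z$. The $\hbar$-Weyl quantisation of a symbol $b$ is $\widehat b$. The Fourier transform of the test function is $\hat g(t)=\int e^{-it\lambda}g(\lambda)\,d\lambda$.

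The hypotheses are those of [CRR].

- **(H0)** $|\partial^\alpha H|\le C_\alpha\langle H\rangle$ for all $\alpha$, and $\langle H(z)\rangle\le C\langle H(z')\rangle\langle z-z'\rangle^m$.
- **(H1)** $H^{-1}([E-\delta,E+\delta])$ is compact, and $dH\ne0$ on $\Sigma=H^{-1}(E)$.
- **(H2)** There are finitely many periodic orbits $\gamma\subset\Sigma$ with period $0<|T_\gamma|\le T$. Repetitions and negative periods are counted separately.
- **(H3)** For each of them, $1$ is an eigenvalue of $F_{T_\gamma}$ of algebraic multiplicity exactly $2$.
- **(H4)** $|\partial^\alpha A|\le C_\alpha\langle H\rangle^{m'}$ for some $m'$ and all $\alpha$.
- **(H5)** $\hat g$ is smooth and supported in $[-T,T]$. The cutoff $\chi\in C_c^\infty(E-\delta,E+\delta)$ equals $1$ near $E$.

At a point of $\gamma$, (H3) gives an invariant $\sigma$-orthogonal splitting $\mathbb R^{2n}=E_1\oplus V$, where $E_1$ is the generalised $1$-eigenspace of $F_{T_\gamma}$. The Poincaré map is $P_\gamma=F_{T_\gamma}|_V$. Let $T^*_\gamma>0$ be the primitive period, $S_\gamma=\oint_\gamma p\,dq$ the action, and $d\sigma_E=d\Sigma/|\nabla H|$ the Liouville measure.

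**Theorem** ([CRR, Theorem 2.3]). *As $\hbar\to0$, modulo $O(\hbar^\infty)$,*
$$
\rho_A:=\operatorname{Tr}\Big(\chi(\widehat H)\widehat A\chi(\widehat H)\,g\Big(\frac{E-\widehat H}{\hbar}\Big)\Big)
\sim\sum_{k\ge1-n}c_k(\hat g)\hbar^k+\sum_\gamma e^{iS_\gamma/\hbar}\sum_{j\ge0}d^\gamma_j(\hat g)\hbar^j .
$$
*The $c_k$ are distributions supported in $\{0\}$, and the $d_j^\gamma$ are distributions supported in $\{T_\gamma\}$. The leading ones are*
$$
c_{1-n}(\hat g)=\frac{\hat g(0)}{(2\pi)^n}\int_\Sigma A\,d\sigma_E,\qquad
d_0^\gamma(\hat g)=\frac{\hat g(T_\gamma)}{2\pi}\,\frac{e^{i\pi\sigma_\gamma/2}}{|\det(I-P_\gamma)|^{1/2}}\int_0^{T_\gamma^*}A(z_s)\,ds,
$$
*where $z\in\gamma$. The Maslov index $\sigma_\gamma\in\mathbb Z$ is minus the Conley–Zehnder index, recalled in §5.4.*

The preprint of [CRR] prints the numerical prefactors as $\pi^{-n/2}$ and $(2\pi)^{n/2-1}$, and attaches $e^{iS_\gamma/\hbar}$ only to the leading term. These slips are corrected above. As a check, take $n=1$, $H=(q^2+p^2)/2$, $A=1$ and $E>0$. Poisson summation gives $\rho_A\sim\sum_k(-1)^k\hat g(2\pi k)e^{2\pi ikE/\hbar}$, which agrees with our constants.

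### 1.2 Earlier proofs

The formula is due to Gutzwiller [Gu]. High-energy versions were proved by Colin de Verdière [CdV1], Chazarain [Ch] and Duistermaat–Guillemin [DG]. Semiclassical proofs by Fourier integral operators include [BU, Me1, PU]. Sjöstrand and Zworski [SZ] use a Grushin problem and a quantum monodromy operator. For the Laplacian, [CdV2] avoids the global Fourier integral calculus by using stationary phase and the metaplectic representation. Mehlig and Wilkinson [MW] give a short derivation of the leading term, without error estimates. See [Mo] for a recent account and an extension to long times.

The simplest complete proof I know is the coherent-state proof of Combescure, Ralston and Robert [CRR], with its later versions [Ca, Ro, CR2]. After a localisation, it has three stages.

1. The evolved coherent state is approximated to every order by polynomials times Gaussians, using the propagation theorem of [Ha, CR1].
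2. The trace becomes a multiple sum of integrals with complex phase, carrying positive and negative half-integer powers of $\hbar$. Each is expanded by the complex stationary phase theorem, and the unwanted powers must be shown to disappear.
3. The kernel and the transverse determinant of a complex Hessian are computed. Its size is $3n+1$ in [CRR] and $2n+1$ in [Ca].

### 1.3 What is new

The contribution of this paper is the proof. It starts from the same resolution of the identity and replaces all three stages.

1. **We never expand the wave packet.** One energy estimate shows that its exact profile is smooth in $\varepsilon=\sqrt\hbar$, including at $\varepsilon=0$ (Lemma 1).
2. **There is a single integral, with real phase.** Integration by parts in time and a rescaling turn each contribution into a smooth even function of $\varepsilon$ (Lemma 2). This gives the whole expansion, with its integer powers and the supports of its coefficients. No Hessian has to be shown nondegenerate.
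3. **The leading constant comes from one factorisation** (Lemma 3). One factor has determinant $-\det(I-P_\gamma)$. The other cancels the normalisation of the wave packet.

The only quoted analytic results are two textbook facts, stated in §2, and neither concerns time evolution. One lemma of symplectic linear algebra is quoted in §5.4, only to identify the integer $\sigma_\gamma$.

Several ingredients are borrowed. The moving frame goes back to Hepp [He]; see also [Li]. Weighted energy estimates for wave packet profiles are standard; see [CF]. The real phase below appears in [Ca]. Rescaling by $\sqrt\hbar$ is familiar in Toeplitz quantisation [Pa, Io]. The Gaussian in §5.1 is classical [Ha]. As I recall, matrix factorisations of the Hessian are used in [Ro, CR2], and Lemma 3 is a coordinate-free relative of these. The link with the Conley–Zehnder index is due to Meinrenken [Me2].

## 2. Localisation

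Replacing $H$ by $H-E$, we assume $E=0$. Put $\varepsilon=\sqrt\hbar$ and $Z=(x,-i\partial_x)$. Let $b(Z)$ denote Weyl quantisation with Planck constant $1$. After a unitary dilation, $\widehat b=b(\varepsilon Z)$. Inner products are antilinear in the first argument.

The translations $W(v)=e^{i\sigma(v,Z)}$ act by $W(q,p)u(x)=e^{ip\cdot(x-q/2)}u(x-q)$. They satisfy
$$
W(v)W(v')=e^{i\sigma(v,v')/2}W(v+v'),\qquad W(v)^{-1}b(Z)W(v)=b(v+Z).\tag{1}
$$
The function
$$
\langle u_1,W(q,p)u_2\rangle=\int e^{ip\cdot x}\,\bar u_1(x+q/2)\,u_2(x-q/2)\,dx
$$
is a partial Fourier transform. It therefore lies in $\mathcal S(\mathbb R^{2n})$ and depends continuously on $u_1,u_2\in\mathcal S$. Put $\psi=\pi^{-n/4}e^{-|x|^2/2}$ and $\varphi_z=W(z/\varepsilon)\psi$. Plancherel's theorem gives
$$
I=(2\pi\hbar)^{-n}\int|\varphi_z\rangle\langle\varphi_z|\,dz.\tag{2}
$$

The norms $\|u\|_k^2=\sum_{|\alpha|\le k}\|Z^\alpha u\|^2$ define the topology of $\mathcal S$. We use two standard facts.

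**(A) Weighted Calderón–Vaillancourt theorem** [Zw, Chs. 4 and 8]. *Let $M\in\mathbb N$. If $|\partial^\alpha b(w)|\le C_\alpha\langle w\rangle^M$ for all $\alpha$, then $\|b(Z)u\|_k\le C\|u\|_{k+M}$. Here $C$ is at most a constant depending on $n,k,M$ times the maximum of finitely many $C_\alpha$.*

If such a symbol vanishes for $|w|\le r$, its derivatives are $O(r^{-N}\langle w\rangle^{M+N})$ for every $N$. In that case
$$
\|b(Z)u\|=O(r^{-\infty}),\quad\text{uniformly for $u$ bounded in }\mathcal S.\tag{3}
$$

**(B) Functional calculus** [HR; DS, Chs. 8–9]. *Assume (H0) and (H1). For small $\hbar$, $\widehat H$ is essentially self-adjoint on $\mathcal S$, and $\chi(\widehat H)$ has trace norm $O(\hbar^{-n})$. If $b$ satisfies (H4) and vanishes near $H^{-1}(\operatorname{supp}\chi)$, then $\|\widehat b\,\chi(\widehat H)\|=O(\hbar^\infty)$.*

Fact (B) is what makes $\rho_A$ well defined, and [CRR] uses it too.

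The open set $\Omega=\{|H|<\delta\}$ is bounded and invariant under the flow. Choose $a\in C_c^\infty(\Omega)$ equal to $A$ near $H^{-1}(\operatorname{supp}\chi)$. Choose $\theta\in C_c^\infty(\Omega)$ equal to $1$ near $\operatorname{supp}a$. By (B), replacing $A$ by $a$ changes $\rho_A$ by $O(\hbar^\infty)$.

By (1), $\widehat a^{\,*}\varphi_z=W(z/\varepsilon)\,\bar a(z+\varepsilon Z)\psi$. Its norm is $O(1)$ by (A). For $z\in\operatorname{supp}(1-\theta)$, its norm is $O((\varepsilon/\langle z\rangle)^\infty)$ by (3). Thus the formula
$$
\widehat a=(2\pi\hbar)^{-n}\int|\varphi_z\rangle\langle\widehat a^{\,*}\varphi_z|\,dz,
$$
which follows from (2), converges in trace norm. That norm is $O(\hbar^{-n})$, and inserting $\theta(z)$ costs $O(\hbar^\infty)$.

Since $(1-\chi(\lambda)^2)g(-\lambda/\hbar)=O(\hbar^\infty)$ uniformly in $\lambda$, we may now drop both factors $\chi(\widehat H)$ from the trace. Fourier inversion for $g$ gives
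$$
\rho_A=\frac{1}{(2\pi)^{n+1}\hbar^{n}}\iint\hat g(t)\theta(z)\,\big\langle\bar a(z+\varepsilon Z)\psi,\;e^{-itH(z+\varepsilon Z)/\hbar}\psi\big\rangle\,dt\,dz+O(\hbar^\infty).\tag{4}
$$

## 3. The exact wave packet is smooth in $\sqrt\hbar$

Fix a real $\tilde H\in C_c^\infty(\mathbb R^{2n})$ equal to $H$ near $\overline\Omega$. For $z\in\Omega$, put
$$
\Phi(t,z)=\int_0^t\Big(\tfrac12\sigma(z_s-z,\dot z_s)-H(z_s)\Big)ds.\tag{5}
$$
For $0<|\varepsilon|\le1$, define $u=u(t,z,\varepsilon)$ by
$$
e^{-it\tilde H(z+\varepsilon Z)/\varepsilon^2}\psi=e^{i\Phi/\varepsilon^2}\,W\Big(\frac{z_t-z}{\varepsilon}\Big)u.\tag{6}
$$
The operator $\tilde H(z+\varepsilon Z)$ has an integral kernel in $\mathcal S(\mathbb R^{2n})$ that depends smoothly on $z$ and $\varepsilon\neq0$. The exponential series therefore shows that $u$ is smooth with values in $\mathcal S$ for $\varepsilon\ne0$.

By (1), for any smooth curve $v_t$,
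$$
\tfrac{d}{dt}W(v_t)=iW(v_t)\big(\sigma(\dot v_t,Z)-\tfrac12\sigma(v_t,\dot v_t)\big).
$$
Applying $i\varepsilon^2\partial_t$ to (6) thus gives
$$
\tilde H(z_t+\varepsilon Z)u=\big(H(z_t)+\varepsilon\,\sigma(Z,\dot z_t)+i\varepsilon^2\partial_t\big)u .
$$
Since $\sigma(w,\dot z_t)=H'(z_t)w$, this says
$$
i\partial_tu=K(Z)u,\qquad u|_{t=0}=\psi,\tag{7}
$$
where
$$
K(w)=\frac{\tilde H(z_t+\varepsilon w)-\tilde H(z_t)-\varepsilon\tilde H'(z_t)w}{\varepsilon^2}
=\int_0^1(1-r)\,\tilde H''(z_t+r\varepsilon w)(w,w)\,dr .
$$
Equation (7) has no singularity at $\varepsilon=0$.

**Lemma 1.** *The function $u$ extends to a smooth map $\mathbb R\times\Omega\times[-1,1]\to\mathcal S$.*

*Proof.* All bounds below are uniform for $|\varepsilon|\le1$ and $(t,z)$ in compact sets.

We have $K'(0)=0$ and $K''(w)=\tilde H''(z_t+\varepsilon w)$. So the first derivatives of $K$ satisfy (A) with $M=1$. Each $[Z_j,K(Z)]$ is $\pm i$ times the quantisation of such a derivative. Hence
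$$
\|[Z^\alpha,K(Z)]U\|\le C\|U\|_{|\alpha|}.
$$
Since $K(Z)$ is symmetric, every smooth curve $U(t)$ in $\mathcal S$ satisfies
$$
\big|\tfrac{d}{dt}\|U\|_k^2\big|\le C\|U\|_k^2+2\|U\|_k\,\|(i\partial_t-K(Z))U\|_k .
$$
On any bounded time interval containing $0$, Gronwall's inequality gives
$$
\sup_t\|U\|_k\le C_k\Big(\|U(0)\|_k+\sup_t\|(i\partial_t-K(Z))U\|_k\Big).\tag{8}
$$

By the integral formula for $K$, its derivatives of order $j$ in $(t,z,\varepsilon)$ satisfy (A) with $M=j+2$. Let $\partial^\alpha$ be a derivative in $(z,\varepsilon)$. For $\varepsilon\ne0$,
$$
(i\partial_t-K(Z))\,\partial^\alpha u=\sum_{\alpha'<\alpha}\binom{\alpha}{\alpha'}(\partial^{\alpha-\alpha'}K)(Z)\,\partial^{\alpha'}u,
$$
with initial value $\psi$ if $\alpha=0$ and $0$ otherwise. By (8) and induction, every $\partial^\alpha u$ is bounded in $\mathcal S$. The equation then bounds all its time derivatives.

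Thus $u$ extends smoothly to $\varepsilon=0$ from each side. By induction on $\alpha$, the two limits of $\partial^\alpha u$ solve the same Cauchy problem, so they agree by (8). ∎

We now return from $\tilde H$ to $H$. The symbol $(H-\tilde H)(z_t+\varepsilon w)$ vanishes for $|w|\le c/\varepsilon$, and all its derivatives are $O(\langle w\rangle^m)$ by (H0). So (3) gives
$$
\|(H-\tilde H)(z_t+\varepsilon Z)u\|=O(\varepsilon^\infty).
$$
By Duhamel's formula and unitarity, (6) remains true with $H$ in place of $\tilde H$, up to $O(\varepsilon^\infty)$ in $L^2$. This is uniform on $[-T,T]\times\operatorname{supp}\theta$. Hence (4) becomes
$$
\rho_A=\frac{1}{(2\pi)^{n+1}\varepsilon^{2n}}\iint e^{i\Phi(t,z)/\varepsilon^2}\,G\Big(t,z,\varepsilon,\frac{z_t-z}{\varepsilon}\Big)\,dt\,dz+O(\hbar^\infty),\tag{9}
$$
where
$$
G(t,z,\varepsilon,v)=\hat g(t)\theta(z)\,\big\langle\bar a(z+\varepsilon Z)\psi,\;W(v)\,u(t,z,\varepsilon)\big\rangle .
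$$

By Lemma 1 and (A), $G$ is smooth for $|\varepsilon|\le1$. It is compactly supported in $(t,z)$, and all its derivatives decay rapidly in $v$, uniformly in the other variables.

The reflection $x\mapsto-x$ fixes $\psi$ and conjugates $Z$ to $-Z$. By (6), it sends $u(t,z,\varepsilon)$ to $u(t,z,-\varepsilon)$. Therefore
$$
G(t,z,-\varepsilon,-v)=G(t,z,\varepsilon,v).
$$
We call a function with these smoothness, support, decay and parity properties an *amplitude*.

## 4. The expansion

### 4.1 Rescaling

**Lemma 2.** *Let $D$ be a closed ball about the origin in $\mathbb R^d\times\mathbb R^r$, with variables $(s,y)$ and $y=(\tau,y')\in\mathbb R\times\mathbb R^{r-1}$. Let $\Phi:D\to\mathbb R$ and $f:D\to\mathbb R^{2n}$ be smooth. Let $G(s,y,\varepsilon,v)$ be an amplitude supported over the interior of $D$. For $0<\varepsilon\le1$, put*
$$
\mathcal I(\varepsilon)=\iint e^{i\Phi/\varepsilon^2}G(s,y,\varepsilon,f/\varepsilon)\,dy\,ds .
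$$

*(a) If $(f,\partial_\tau\Phi)$ has no zero in $D$, then $\mathcal I(\varepsilon)=O(\varepsilon^\infty)$.*

*(b) Suppose that on $\{y=0\}$ we have $f=0$, $\partial_\tau f\ne0$, $d\Phi=0$ and $\Phi=S$. Suppose also that $|f|+|\partial_\tau\Phi|\ge c|y|$ on $D$, with $c>0$. Then*
$$
\mathcal I(\varepsilon)=\varepsilon^re^{iS/\varepsilon^2}J(\varepsilon),
$$
*where $J$ is smooth and even on $[-1,1]$. Each $J^{(k)}(0)$ is linear in $G$ and involves only finitely many derivatives of $G$ at $y=0$, $\varepsilon=0$. Moreover*
$$
J(0)=\iint\Big(\int e^{i\Phi''(y,y)/2}\,G(s,0,0,f'y)\,d\tau\Big)dy'\,ds.\tag{10}
$$
*Here $\Phi''$ and $f'$ are $y$-derivatives at $(s,0)$. The inner and the outer integral each converge absolutely.*

*Proof.* Put $v=f/\varepsilon$ and $\eta=\partial_\tau\Phi/\varepsilon$. Then
$$
(1+\varepsilon\partial_\tau)e^{i\Phi/\varepsilon^2}=(1+i\eta)e^{i\Phi/\varepsilon^2}.
$$
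Integrating by parts $M$ times in $\tau$ replaces $G$ by $G_M(s,y,\varepsilon,v,\eta)$, where
$$
G_0=G,\qquad G_{M+1}=\big(1-\varepsilon\partial_\tau-(\partial_\tau f)\cdot\partial_v-(\partial_\tau^2\Phi)\,\partial_\eta\big)\frac{G_M}{1+i\eta}.
$$
In this recursion $v$ and $\eta$ are independent variables. Every derivative of $G_M$ is $O(\langle v\rangle^{-\infty}\langle\eta\rangle^{-M})$. This proves (a).

For (b), put
$$
\Phi_\varepsilon=\frac{\Phi(s,\varepsilon y)-S}{\varepsilon^2},\qquad f_\varepsilon=\frac{f(s,\varepsilon y)}{\varepsilon},\qquad\eta_\varepsilon=\partial_\tau\Phi_\varepsilon .
$$
By Taylor's formula, these functions extend smoothly to $\varepsilon=0$. Wherever $(s,\varepsilon y)\in D$, their $k$-th $\varepsilon$-derivatives are $O(\langle y\rangle^{k+2})$, and $|f_\varepsilon|+|\eta_\varepsilon|\ge c|y|$.

The substitution $y\mapsto\varepsilon y$ gives the stated formula for $\mathcal I$, with
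$$
J(\varepsilon)=\iint\Big(\int e^{i\Phi_\varepsilon}G(s,\varepsilon y,\varepsilon,f_\varepsilon)\,d\tau\Big)dy'\,ds .
$$
Use this to define $J$ on all of $[-1,1]$. At $\varepsilon=0$ it is (10).

The same integrations by parts replace $G$ in the inner integral by $G_M(s,\varepsilon y,\varepsilon,f_\varepsilon,\eta_\varepsilon)$. They are valid also at $\varepsilon=0$: there $f_0$ is linear in $y$ with $\partial_\tau f_0\ne0$, so the integrand decays rapidly in $\tau$.

The $k$-th $\varepsilon$-derivative of the new integrand is $O(\langle y\rangle^{3k-M})$, uniformly in $s$ and $\varepsilon$. For $M>3k+r$, the integral converges absolutely and may be differentiated $k$ times under the integral sign. This proves the smoothness of $J$ and the assertion about $J^{(k)}(0)$. Finally, the substitution $y\mapsto-y$ and the parity of $G$ give $J(-\varepsilon)=J(\varepsilon)$. ∎

### 4.2 Application to the trace

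We apply Lemma 2 to (9), with $f=z_t-z$ and $\partial_\tau=\partial_t$.

Vary $z$ in the direction $w$, and put $w_s=F_sw$. The variation of the integrand in (5) is
$$
\tfrac12\sigma(w_s-w,\dot z_s)+\tfrac12\sigma(z_s-z,\dot w_s)-\sigma(w_s,\dot z_s)=\tfrac12\tfrac{d}{ds}\sigma(z_s-z,w_s+w).
$$
Hence, with $dz_t=F_t\,dz+\dot z_t\,dt$,
$$
d\Phi=\tfrac12\sigma(z_t-z,\;dz_t+dz)-H(z)\,dt.\tag{11}
$$
So the zero set $\mathcal C$ of $(f,\partial_t\Phi)$ is $\{z_t=z,\ H(z)=0\}$. For $|t|\le T$, it is the disjoint union of $\{0\}\times\Sigma$ and the circles $\{T_\gamma\}\times\gamma$. On $\mathcal C$ we have $d\Phi=0$ and $\partial_tf=X\ne0$. By (5), $\Phi=0$ on the first piece and $\Phi=S_\gamma$ on the circles.

Fix a point of $\mathcal C$ and write $F=F_t$, so that $FX=X$. For a vector $\xi=(\tau,w)$, put
$$
v=df(\xi)=(F-I)w+\tau X .
$$
Then $\sigma(v,X)=0$, and differentiating (11) gives
$$
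d(\partial_t\Phi)(\xi)=-\sigma(w,X),\qquad\Phi''(\xi,\xi)=\sigma(v,w)-\tau\,\sigma(w,X).\tag{12}
$$

We claim that $v$ and $\sigma(w,X)$ vanish together only if $\xi$ is tangent to $\mathcal C$.

- On $\{0\}\times\Sigma$ this is clear, since $v=\tau X$ and $\sigma(w,X)=dH(w)$.
- On $\{T_\gamma\}\times\gamma$, choose $Y\in E_1$ with $\sigma(Y,X)=1$. Then $FY=Y+\beta X$ for some $\beta$. Write $w\equiv\lambda Y+\zeta$ modulo $X$, with $\zeta\in V$. We get
$$
\sigma(w,X)=\lambda,\qquad v=(\tau+\beta\lambda)X+(P_\gamma-I)\zeta.\tag{13}
$$
By (H3), both vanish only if $\tau=\lambda=0$ and $\zeta=0$.

Near a point $(t_0,z^0)\in\mathcal C$, take coordinates $\tau=t-t_0$ and $z=z(s,y')$ in which that piece of $\mathcal C$ is $\{y=0\}$. By the claim, the $y$-derivative of $(f,\partial_\tau\Phi)$ is injective. So $|f|+|\partial_\tau\Phi|\ge c|y|$ on a small ball, and Lemma 2(b) applies. The codimension is $r=2$ for $\{0\}\times\Sigma$ and $r=2n$ for the circles. Away from $\mathcal C$, Lemma 2(a) applies.

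A finite partition of unity, with the Jacobians absorbed into $G$, now gives
$$
\rho_A=\frac{1}{(2\pi)^{n+1}}\Big(\hbar^{1-n}J_0(\sqrt\hbar)+\sum_\gamma e^{iS_\gamma/\hbar}J_\gamma(\sqrt\hbar)\Big)+O(\hbar^\infty),\tag{14}
$$
where $J_0$ and the $J_\gamma$ are smooth and even. Taylor's theorem yields the expansion in integer powers of $\hbar$.

The amplitude $G$ is $\hat g(t)$ times a function independent of $g$. So each Taylor coefficient is a finite linear combination of derivatives of $\hat g$ at $0$, respectively at $T_\gamma$. This proves the theorem except for the values of the two leading coefficients.

## 5. The leading coefficients

### 5.1 The integrand at $\varepsilon=0$

At $\varepsilon=0$, $K$ is the quadratic form $\frac12H''(z_t)(w,w)$, whose Hamilton flow is $F_t$.

For any real symplectic $F$, define complex $n\times n$ matrices $Q,R$ by $F(x,ix)=(Qx,Rx)$. Preservation of $\sigma$ gives $Q^{\mathsf T}R=R^{\mathsf T}Q$ and $\operatorname{Im}(Rx\cdot\overline{Qx})=|x|^2$. So $Q$ is invertible, and $\Gamma=RQ^{-1}$ is symmetric with positive definite imaginary part.

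With $F=F_t$, the solution of (7) at $\varepsilon=0$ is
$$
u_0=\pi^{-n/4}(\det Q)^{-1/2}e^{ix\cdot\Gamma x/2},
$$
where the root is continued from $1$ at $t=0$. Indeed, Hamilton's equations for $(Q,R)$ give
$$
\tfrac12x\cdot\dot\Gamma x=-K(x,\Gamma x),\qquad\dot QQ^{-1}=K_{pq}+K_{pp}\Gamma,
$$
while $K(Z)$ multiplies $e^{ix\cdot\Gamma x/2}$ by $K(x,\Gamma x)-\frac i2\operatorname{tr}(K_{pq}+K_{pp}\Gamma)$. Uniqueness follows from (8). A Gaussian integration gives
$$
\mu:=\langle\psi,u_0\rangle=\Delta(F)^{-1/2},\qquad\Delta(F):=\det\tfrac12(Q-iR)\ne0.\tag{15}
$$

Let $\Lambda=\{(x,ix):x\in\mathbb C^n\}$. Then $F\Lambda$ is the graph of $\Gamma$, so $\mathbb C^{2n}=\overline\Lambda\oplus F\Lambda$. The bilinear extension of $\sigma$ vanishes on each summand. Let $\Pi$ be the projection onto $\overline\Lambda$ along $F\Lambda$.

On Gaussians, the formula for $W(v)$ makes sense for complex $v$. The group law (1) and the relation $W(v)^*=W(-\bar v)$ persist by analytic continuation. Direct substitution shows that $W(\ell)u_0=u_0$ for $\ell\in F\Lambda$, and that $W(\ell)\psi=\psi$ for $\ell\in\Lambda$. Since $W(v)=e^{i\sigma(v,\Pi v)/2}W(\Pi v)W(v-\Pi v)$, we obtain
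$$
\langle\psi,W(v)u_0\rangle=\mu\,e^{i\sigma(v,\Pi v)/2}.\tag{16}
$$
By (12), the integrand of (10) at a point of $\mathcal C$ is therefore $\hat g(t)A(z)\,\mu\,e^{i\mathcal Q/2}$, apart from the partition of unity and the Jacobian. Here
$$
\mathcal Q(\tau,w)=\sigma(v,w+\Pi v)-\tau\,\sigma(w,X),\qquad v=(F-I)w+\tau X.\tag{17}
$$

### 5.2 The Weyl term

Here $F=I$, $\mu=1$, $v=\tau X$ and $\sigma(v,\Pi v)=i|v|^2/2$. Take $\lambda=H(z)$ as the transverse coordinate, so that $dz=d\sigma_E\,d\lambda$ along $\Sigma$. Fourier inversion gives
$$
\int\Big(\int e^{-i\tau\lambda-\tau^2|X|^2/4}\,d\tau\Big)d\lambda=2\pi.\tag{18}
$$
Thus $J_0(0)=2\pi\,\hat g(0)\int_\Sigma A\,d\sigma_E$. With (14), this is the stated value of $c_{1-n}$.

### 5.3 A periodic orbit

Parametrise $\gamma$ by time $s$. The form $\mathcal Q$ depends on $w$ only modulo $X$. So
$$
J_\gamma(0)=\hat g(T_\gamma)\int_0^{T_\gamma^*}A(z_s)\,\kappa(z_s)\,ds,\qquad
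\kappa=\mu\int_{\mathbb R^{2n}/\mathbb RX}\Big(\int e^{i\mathcal Q/2}\,d\tau\Big)dw.\tag{19}
$$
In the coordinates of (13), the quotient measure is $dw=d\lambda\,d\zeta$, with $\zeta$ expressed in a symplectic basis of $V$.

**Lemma 3.** $\;\kappa^2=(-1)^{n-1}(2\pi)^{2n}/\det(I-P_\gamma)$.

*Proof.* For $\xi=(\tau,w)$ and $\xi'=(\tau',w')$, put
$$
B_0(\xi,\xi')=\sigma(v,w')-\tau'\sigma(w,X),\qquad L\xi=(\tau,\,w+\Pi v),\qquad B(\xi,\xi')=B_0(\xi,L\xi').
$$
Then $\mathcal Q(\xi)=B(\xi,\xi)$. All three objects descend to the quotient by $(0,X)$, where we use the coordinates $(\tau,\lambda,\zeta)$.

*The form $B$ is symmetric.* The range and kernel of $\Pi$ are isotropic, so $\sigma(v,\Pi v')+\sigma(\Pi v,v')=\sigma(v,v')$. Therefore
$$
B(\xi,\xi')-B(\xi',\xi)=\sigma(v+w,v'+w')-\sigma(w+\tau X,w'+\tau'X).
$$
This vanishes because $v+w=F(w+\tau X)$.

*The determinant of $B_0$.* By (13),
$$
B_0(\xi,\xi')=-(\tau\lambda'+\tau'\lambda+\beta\lambda\lambda')+\sigma\big((P_\gamma-I)\zeta,\zeta'\big).
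$$
Hence $\det B_0=-\det(I-P_\gamma)$.

*The determinant of $L$.* Since $L$ fixes $(0,X)$, we may compute it before taking the quotient. The range of $L-I$ lies in $\{0\}\times\overline\Lambda$, and on that subspace $L=\Pi F$. So $\det L=\det(\Pi F|_{\overline\Lambda})$.

For $\ell'\in\overline\Lambda$ and $\ell\in\Lambda$, we have
$$
\sigma(\Pi F\ell',F\ell)=\sigma(F\ell',F\ell)=\sigma(\ell',\ell).
$$
Write $\ell=(x,ix)$, $\ell'=(y,-iy)$ and $\Pi F\ell'=(\tilde y,-i\tilde y)$. The identity reads $\tilde y\cdot(Q-iR)x=2\,y\cdot x$. Hence $\det L=1/\Delta(F)=\mu^2$.

*Conclusion.* The two successive integrals in (19) are Gaussian, and each converges absolutely by Lemma 2. Completing the square in $\tau$ leaves the Schur complement of the $(\tau,\tau)$ entry of $B$. So the square of the iterated integral is $(2\pi)^{2n}/\det(-iB)$. Finally,
$$
\det(-iB)=(-1)^n\det B_0\,\det L=(-1)^{n-1}\mu^2\det(I-P_\gamma).\qquad∎
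$$

Along $\gamma$, the function $\kappa$ is continuous and $\kappa^2$ is a nonzero real constant. So $\kappa$ is constant, and
$$
\kappa=(2\pi)^n\,e^{i\pi\sigma_\gamma/2}\,|\det(I-P_\gamma)|^{-1/2}
$$
for an integer $\sigma_\gamma$, determined modulo $4$. With (14) and (19), this is the stated value of $d_0^\gamma$. Lemma 3 also gives $(-1)^{\sigma_\gamma}=(-1)^{n-1}\operatorname{sign}\det(I-P_\gamma)$, as found in [CRR].

### 5.4 Identification of the index

Fix $z\in\gamma$. Let $\mathcal F$ be the set of symplectic matrices that fix $X=X(z)$ and have $1$ as an eigenvalue of algebraic multiplicity exactly $2$. We recall the Conley–Zehnder construction, with the flow direction held fixed.

Consider the symplectic map that multiplies $X$ by $r$, multiplies $\nabla H$ by $1/r$, and fixes their orthogonal complement. Conjugate $F_{T_\gamma}$ by it and let $r$ go from $1$ to $0$. This joins $F_{T_\gamma}$ within $\mathcal F$ to a matrix $I_2\oplus P$.

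By a lemma of Conley and Zehnder [CZ; Gt], every symplectic matrix without eigenvalue $1$ can be joined, through such matrices, to $-I$ or to $\operatorname{diag}(2,\frac12)\oplus(-I)$. (For $n=1$ this step is empty.) So the path $F_t$, running from $t=0$ to $t=T_\gamma$, can be prolonged within $\mathcal F$ to a matrix $F^\circ$ of the following form. In an orthonormal symplectic basis, $F^\circ$ is the direct sum of $I_2$ on the plane containing $X$, and of blocks $-I_2$ or $\operatorname{diag}(2,\frac12)$.

Orthogonal symplectic maps preserve $\Lambda$, so $\Delta$ and $\Pi$ may be computed in this basis. In particular $\Delta(F^\circ)$ is real. The *Conley–Zehnder index* $\nu_\gamma\in\mathbb Z$ is $1/\pi$ times the change in $\arg\Delta$ along the whole prolonged path. Here $\arg\Delta(F)$ is the usual angle, namely the argument of the complex determinant of the unitary polar factor of $F$.

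Define $\kappa$ along the prolongation by (17) and (19), continuing the root $\mu=\Delta^{-1/2}$. The integral converges by Lemma 2(b), applied to the linear map $v$, the quadratic phase $\frac12\Phi''$ of (12), and a cutoff times the function (16). The proof of Lemma 3 holds for every $F\in\mathcal F$. Thus $\kappa$ varies continuously while $\kappa^2$ stays real and nonzero, so $\arg\kappa$ is constant.

At $F^\circ$ the integral is a product over the blocks. The block $I_2$ contributes (18). By (17), the blocks $-I_2$ and $\operatorname{diag}(2,\frac12)$ contribute, respectively,
$$
\iint e^{-q^2-p^2}\,dq\,dp\qquad\text{and}\qquad\iint e^{-(q^2+p^2)/10-3iqp/5}\,dq\,dp .
$$
All three numbers are positive. Hence $\arg\kappa=\arg\mu=-\pi\nu_\gamma/2$ at $F^\circ$, and so $\sigma_\gamma\equiv-\nu_\gamma\pmod 4$. This completes the proof of the theorem. ∎

## 6. Two extensions

The same argument covers two variants discussed in [CRR].

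**Clean families of orbits.** Hypothesis C of [CRR] says that $\mathcal C$ is a manifold with tangent space $\{v=0,\ \sigma(w,X)=0\}$. This is exactly the claim checked in §4.2. Since $X\ne0$, the vector $\partial_t$ is not tangent to $\mathcal C$. So there are local coordinates with $\mathcal C=\{y=0\}$ and $\partial_\tau=\partial_t$. By Lemma 2, a component of dimension $d$ and action $S$ contributes $\hbar^{(1-d)/2}e^{iS/\hbar}$ times an asymptotic power series in $\hbar$.

**Lower-order terms.** Let the symbol be a finite sum $H+\hbar H_1+\hbar^2H_2+\cdots$, with $H_j$ real and $|\partial^\alpha H_j|\le C_\alpha\langle H\rangle$. Fact (B) holds for such symbols. After the same cutoff, $K$ acquires the terms $\varepsilon^{2j-2}\tilde H_j(z_t+\varepsilon w)$, which affect neither Lemma 1 nor the parity of $G$. The function $u_0$ is multiplied by $\exp(-i\int_0^tH_1(z_s)\,ds)$. Hence $d_0^\gamma$ is multiplied by $\exp(-i\int_0^{T_\gamma}H_1(z_s)\,ds)$.

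## References

- [BU] R. Brummelhuis, A. Uribe, A semi-classical trace formula for Schrödinger operators, *Comm. Math. Phys.* 136 (1991).
- [Ca] R. Cassanas, Reduced Gutzwiller formula with symmetry: case of a finite group, arXiv:math-ph/0506063.
- [CdV1] Y. Colin de Verdière, Spectre du laplacien et longueurs des géodésiques périodiques I, II, *Compositio Math.* 27 (1973).
- [CdV2] Y. Colin de Verdière, Spectrum of the Laplace operator and periodic geodesics: thirty years after, *Ann. Inst. Fourier* 57 (2007), 2429–2463.
- [CF] R. Carles, C. Fermanian Kammerer, Nonlinear coherent states and Ehrenfest time for Schrödinger equation, *Comm. Math. Phys.* 301 (2011).
- [Ch] J. Chazarain, Formule de Poisson pour les variétés riemanniennes, *Invent. Math.* 24 (1974).
- [CR1] M. Combescure, D. Robert, Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow, *Asymptot. Anal.* 14 (1997).
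- [CR2] M. Combescure, D. Robert, *Coherent States and Applications in Mathematical Physics*, Springer, 2012.
- [CRR] M. Combescure, J. Ralston, D. Robert, A proof of the Gutzwiller semiclassical trace formula using coherent states decomposition, *Comm. Math. Phys.* 202 (1999), 463–480; arXiv:math-ph/9807005.
- [CZ] C. Conley, E. Zehnder, Morse-type index theory for flows and periodic solutions for Hamiltonian equations, *Comm. Pure Appl. Math.* 37 (1984), 207–253.
- [DG] J. J. Duistermaat, V. Guillemin, The spectrum of positive elliptic operators and periodic bicharacteristics, *Invent. Math.* 29 (1975), 39–79.
- [DS] M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.
- [Gt] J. Gutt, The Conley–Zehnder index for a path of symplectic matrices, arXiv:1201.3728.
- [Gu] M. C. Gutzwiller, Periodic orbits and classical quantization conditions, *J. Math. Phys.* 12 (1971), 343–358.
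- [Ha] G. A. Hagedorn, Semiclassical quantum mechanics I, *Comm. Math. Phys.* 71 (1980); III, *Ann. Physics* 135 (1981).
- [He] K. Hepp, The classical limit for quantum mechanical correlation functions, *Comm. Math. Phys.* 35 (1974).
- [HR] B. Helffer, D. Robert, Calcul fonctionnel par la transformation de Mellin et opérateurs admissibles, *J. Funct. Anal.* 53 (1983).
- [Io] L. Ioos, Geometric quantization of Hamiltonian flows and the Gutzwiller trace formula, arXiv:1905.03027.
- [Li] R. G. Littlejohn, The semiclassical evolution of wave packets, *Phys. Rep.* 138 (1986).
- [Me1] E. Meinrenken, Semiclassical principal symbols and Gutzwiller's trace formula, *Rep. Math. Phys.* 31 (1992).
- [Me2] E. Meinrenken, Trace formulas and the Conley–Zehnder index, *J. Geom. Phys.* 13 (1994).
- [Mo] J. Moy, A long time Gutzwiller trace formula for perturbations of Schrödinger operators near Anosov energy levels, arXiv:2610.09046.
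- [MW] B. Mehlig, M. Wilkinson, Semiclassical trace formulae using coherent states, arXiv:cond-mat/0012027.
- [Pa] R. Paoletti, Local scaling asymptotics for the Gutzwiller trace formula in Berezin–Töplitz quantization, arXiv:1601.02128.
- [PU] T. Paul, A. Uribe, The semi-classical trace formula and propagation of wave packets, *J. Funct. Anal.* 132 (1995).
- [Ro] D. Robert, Propagation of coherent states in quantum mechanics and applications, *Séminaires et Congrès* 15 (2007), 181–252.
- [SZ] J. Sjöstrand, M. Zworski, Quantum monodromy and semi-classical trace formulæ, *J. Math. Pures Appl.* 81 (2002); arXiv:math/0108052.
- [Zw] M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.
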